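\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\ctl}{\mathrm{ctl}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\fu}{\mathsf{f}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\BPP}{\mathsf{BPP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks

\title{Fixation in the Mixed Birth-death/death-Birth Moran Process\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Moran process, mutants of fitness $r$ compete with residents of fitness $1$ for the vertices of a graph. Under either standard update rule, \emph{Birth-death (Bd)} or \emph{death-Birth (dB)}, the probability that the mutants take over an undirected graph is monotone and can be estimated in polynomial time. Brewster, Huang, Mitzenmacher and Nowak studied the $\lambda$-mixed process, which makes a Bd step with probability $\lambda$ and a dB step otherwise. They gave approximation schemes in special cases, left general graphs open, and conjectured that monotonicity survives the mixing.

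We show that the mixed process can carry out any polynomial-space computation. Fix rational $0<\lambda<1$ and $r$ with $1<\max\{r,1/r\}<1/(2\sqrt{\lambda(1-\lambda)})$. Then it is $\PSPACE$-complete to decide whether the fixation probability of a given set of mutants on a connected, undirected, unweighted graph is exponentially close to $0$ or to $1$. For $r>1$, it is also $\PSPACE$-hard to approximate the fixation probability of one uniformly placed mutant within some additive constant. Thus, unless $\BPP=\PSPACE$, fixation probabilities can be estimated efficiently for every fitness if and only if $\lambda\in\{0,1/2,1\}$. Moreover, for every $r\ne1$, any sufficiently small positive admixture of one rule to the other makes the problem hard.

We also disprove both parts of the monotonicity conjecture. Adding mutants, or raising their fitness, can turn almost certain fixation into almost certain extinction.
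\end{abstract}

\section{Introduction}
Evolutionary graph theory asks how the structure of a population affects the fate of a mutation~\cite{LHN05}. In its basic model, each vertex of a connected graph holds a resident of fitness $1$ or a mutant of fitness $r$, and in each step one individual is replaced by a copy of a neighbor. A \emph{Birth-death (Bd)} step first picks the parent, with probability proportional to fitness, and then a uniformly random neighbor to replace. A \emph{death-Birth (dB)} step first picks a uniformly random individual to replace, and then a parent among its neighbors, with probability proportional to fitness. The central quantity is the \emph{fixation probability}, the probability that the mutants eventually occupy every vertex.

On undirected graphs, both rules are well behaved. More mutants, or fitter mutants, are more likely to fix, and the process ends after polynomially many steps in expectation, so simulation estimates the fixation probability efficiently~\cite{DGM14,DGRS16,DKPT22}. Brewster, Huang, Mitzenmacher and Nowak~\cite{BHMN25a} began the rigorous study of these questions for the \emph{$\lambda$-mixed Moran process}, which uses Bd with probability $\lambda$ and dB otherwise. They obtained approximation schemes for $\lambda=1/2$ and for almost regular, random and bidegreed graphs. They asked whether their bounds extend to general graphs, and they conjectured that the fixation probability is monotone in $r$ and in the set of mutants.

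In this paper, we show that on general graphs the mixed process is as hard to predict as any computation in polynomial space. Our results hold for all fixed rational parameters with
\begin{equation}\label{eq:range}
0<\lambda<1
\qquad\text{and}\qquad
1<\max\{r,1/r\}<\frac{1}{2\sqrt{\lambda(1-\lambda)}}.
\end{equation}
This region contains all $r\neq 1$ near $1$ whenever $\lambda\notin\{0,1/2,1\}$. It also contains any given $r\ne1$ once $\lambda$ is close enough to $0$ or $1$.

Our main result (Theorem~\ref{thm:main}) is that under \eqref{eq:range} it is $\PSPACE$-complete to distinguish fixation probability at least $1-2^{-n^c}$ from fixation probability at most $2^{-n^c}$. Here $n$ is the number of vertices and $c>0$ is a constant. The graphs are simple, undirected and unweighted, and their degrees differ by at most a constant factor. Together with the known algorithms, this determines the values of $\lambda$ for which the process is tractable at every fitness (Corollary~\ref{cor:dichotomy}). For $r>1$, hardness persists in the classical setting of a single mutant at a uniformly random vertex (Theorem~\ref{thm:uniform}). The same construction refutes the monotonicity conjecture, with gaps as large as they can be (Theorem~\ref{thm:monotone}). We do not determine the complexity for larger fitness advantages than \eqref{eq:range} allows.

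The proof rests on two effects of mixing. The first is that an undirected graph can transmit types in one direction only. Along a chain whose degrees change in a sawtooth pattern, the mixed rule creates a current. Under \eqref{eq:range} the current can be made so strong that even the fitter type almost never travels against it. We call such a chain a \emph{wire}. The second effect is a global feedback. The rate at which an individual reproduces by Bd steps is divided by the average fitness of the population, while its dB rate is not. Hence the number of mutants in one part of the graph can decide whether mutants survive in a distant part. We use this to build memory elements, which we call \emph{latches}, and to implement negation and a clock. Every operation fails with exponentially small probability, so the computation can run for exponentially long.

\paragraph{Related Work}
D\'iaz et al.~\cite{DGM14} gave the first approximation scheme for Bd updating on undirected graphs, and Goldberg, Lapinskas and Richerby~\cite{GLR20} gave a faster one. Durocher et al.~\cite{DKPT22} treated dB updating. On directed graphs the Bd process can take exponential time~\cite{DGRS16}. Mixed updating appears in~\cite{ZKDH13,TPCN20}, and \cite{BHMN25b} develops the results of~\cite{BHMN25a} further. The normalization by total fitness, which we exploit, was identified in~\cite{BHMN25a} as the obstacle to proving monotonicity.

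The closest hardness results are those of Ibsen-Jensen, Chatterjee and Nowak~\cite{ICN15}. They prove $\#\mathsf P$- and $\PSPACE$-completeness for models in which an individual's reproductive rate depends on the types of its neighbors, through density constraints or game payoffs. In our setting fitness depends only on an individual's own type. We know of no earlier $\PSPACE$-hardness result for such constant selection.

Several of our tools are standard. We approximate densities by differential equations in the manner of Kurtz~\cite{Kur70}, and we use sub- and supersolutions and expander mixing. The current in a wire is an instance of Parrondo's effect~\cite{HA99}, in which a mixture of two dynamics has a drift that neither has alone. Passing data between two banks of latches is the usual design of a flip-flop.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and states our technical tools. Section~\ref{sec:construction} builds the graph, and Section~\ref{sec:gadgets} analyzes its parts. Section~\ref{sec:main} proves $\PSPACE$-completeness. Section~\ref{sec:further} treats a single random mutant and monotonicity, and Section~\ref{sec:conclusion} lists open problems. The technical tools are proved in Appendix~\ref{app:tools}.

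\section{Preliminaries}\label{sec:prelim}
\subsection{Models and Notation}
\paragraph{The mixed Moran process.}
Let $G=(V,E)$ be a connected simple graph on $n$ vertices. A configuration is the set $S\subseteq V$ of mutants, and $\fp_G^{\lambda,r}(S)$ is the probability of reaching $V$ from $S$. Exchanging the two types gives
\begin{equation}\label{eq:swap}
\fp_G^{\lambda,r}(S)=1-\fp_G^{\lambda,1/r}(V\setminus S).
\end{equation}
We therefore assume $r>1$ unless stated otherwise. We count $n$ steps as one unit of time, and put
\[
a=a(S)=\frac{\lambda}{1+(r-1)|S|/n}\in[\lambda/r,\lambda],\qquad b=1-\lambda,\qquad h(y)=\frac{ry}{1+(r-1)y}.
\]
In one step, a given resident reproduces by Bd with probability $a/n$, and a given mutant with probability $ra/n$. A given vertex dies by dB with probability $b/n$. It then becomes a mutant with probability $h(y)$, where $y$ is the fraction of mutants among its neighbors.

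\paragraph{Blueprints.}
We design our graphs at the level of large classes of vertices.

\begin{definition}[Blueprint]
A \emph{blueprint} is a connected graph with at least one loop, whose nodes are called \emph{classes}. Each edge has a rational weight $e_{ij}=e_{ji}>0$, and each class has a rational \emph{nominal degree} $d_i>0$. With $e_i=\sum_j e_{ij}$, the \emph{nominal size} of class $i$ is $e_i/d_i$. We write
\[
\rho_{ij}=\frac{e_{ij}}{e_i},\qquad \beta_{ij}=\rho_{ij}\frac{d_i}{d_j},\qquad q_{ij}(a)=a\beta_{ij}+b\rho_{ij},\qquad q_i(a)=\sum_jq_{ij}(a).
\]
\end{definition}

Thus $\rho_{ij}$ is the fraction of the neighbors of a vertex of class $i$ that lie in class $j$, and $q_{ij}$ is the rate at which that vertex copies class $j$ when fitness is ignored. Our blueprints depend on a large integer $L$. They have $L^{O(1)}$ classes, weights between $L^{-O(1)}$ and $L^{O(1)}$, and nominal degrees in a fixed finite set. In particular $b\le q_i(a)=O(1)$. Fix an integer $P=L^{O(1)}$ with $P\ge L$ such that every positive $\rho_{ij}$ is at least $2/P$, and let $K=P^{10}$. Asymptotic notation refers to $L\to\infty$.

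\subsection{Technical tools}
Given a partition of $V$ into classes $V_i$, let $x_i=|S\cap V_i|/|V_i|$ be the \emph{density} of class $i$. The class is \emph{empty} if it contains no mutant. Let $y_{v,j}$ be the fraction of mutants among the neighbors of $v$ in $V_j$.

\begin{theorem}[Realization]\label{thm:realize}
From a blueprint one can construct, in time $L^{O(1)}$, a connected simple graph with classes $V_i$ such that:
\begin{itemize}[itemsep=0em]
\item all vertices of $V_i$ have the same number of neighbors in $V_j$, and this number is positive exactly when $ij$ is an edge of the blueprint;
\item the fractions $\rho_{ij}$, the ratios of degrees and the ratios of class sizes agree with their nominal values up to factors $1\pm O(1/L)$;
\item $|V_i|^2/n\ge K^3$, and $\Var_{v\in V_i}(y_{v,j})\le (2/K)^2x_j(1-x_j)$ for every $S$ and every edge $ij$.
\end{itemize}
\end{theorem}

From now on $\rho_{ij},\beta_{ij},q_{ij}$ denote the actual values in this graph. Let $\Delta_i$ be $n$ times the expected change of $x_i$ in one step. With $\bar y_i=\sum_j\rho_{ij}x_j$, define
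\[
F_i(x,a)=a\sum_j\beta_{ij}\bigl(rx_j(1-x_i)-(1-x_j)x_i\bigr)+b\bigl(h(\bar y_i)-x_i\bigr).
\]
This function is $O(1)$-Lipschitz on the unit cube and nondecreasing in $x_j$ for $j\ne i$. Also
\begin{equation}\label{eq:Flower}
F_i(x,a)\ge\sum_jq_{ij}(a)(x_j-x_i)+b\bigl(h(\bar y_i)-\bar y_i\bigr),
\qquad h(y)-y\ge\tfrac{r-1}{r}\,y(1-y).
\end{equation}

\begin{theorem}[Drift]\label{thm:drift}
In every configuration,
\[
\Delta_i\le\sum_jq_{ij}(a)(rx_j-x_i),
\qquad
|\Delta_i-F_i(x,a)|=O(1/K)\Bigl(x_i(1-x_i)+\sum_j\rho_{ij}x_j(1-x_j)\Bigr).
\]
For fixed $a$, adding mutants outside $V_i$ does not decrease $\Delta_i$.
\end{theorem}

The next tool shows that a class contains no mutant at all. Let $U$ be a set of classes. Let $Q$ be a matrix with bounded entries whose off-diagonal entries are nonnegative and supported on the edges of the blueprint. A nonnegative vector function $\psi(t)$ is an \emph{upper barrier on $U$} if $\psi_i(t+1/n)\ge\psi_i(t)+(Q\psi(t))_i/n$ for all $i\in U$. Sums of upper barriers are upper barriers. If $\phi\ge0$ and $Q\phi\le\theta\phi$ on $U$ for a real number $\theta$, then $e^{\theta t}\phi$ is one.

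\begin{theorem}[Upper barriers]\label{thm:upper}
Let $\psi$ be an upper barrier on $U$. Let $\mathcal H$ be the event that $x(t_0)\le\psi(t_0)$ on $U$ and that, throughout $[t_0,t)$, we have $\Delta_i\le(Qx)_i$ for $i\in U$ and $x_j\le\psi_j$ for all $j\notin U$ adjacent to $U$. Then for $i\in U$,
\[
\mathbb P(\mathcal H\text{ holds and class $i$ is nonempty at time }t)\le n\psi_i(t).
\]
\end{theorem}

The last tool shows that a density is large. A \emph{lower barrier on $U$} is an $O(1)$-Lipschitz, piecewise differentiable function $\psi(t)$ with entries in $[0,1]$ such that, for $i\in U$ and almost all $t$,
\[
\psi_i(t)>0\quad\Longrightarrow\quad F_i(\psi(t),a(t))\ge\psi_i'(t)+P^{-3}.
\]
Entries that we do not specify are zero.

\begin{theorem}[Lower barriers]\label{thm:lower}
Except with probability $e^{-\Omega(P)}$, the following holds for all times $t_0\le t\le 2^L$ and all lower barriers $\psi$ on all sets $U$. If $x(t_0)\ge\psi(t_0)$ on $U$, and $x\ge\psi$ outside $U$ throughout $[t_0,t]$, then $x_i(t)\ge\psi_i(t)-P^{-4}$ for all $i\in U$.
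\end{theorem}

\section{The Construction}\label{sec:construction}
\subsection{Erasing machines}
We reduce from a model of computation whose only nonmonotone operation is controlled by a single bit.

\begin{definition}[Erasing machine]
An \emph{erasing machine} consists of a Boolean $m\times m$ matrix $A$, three distinct coordinates $1,\ctl,\acc$, and a set $J$ of coordinates containing none of them. It maps $z\in\{0,1\}^m$ to $\Phi(z)$ as follows: compute the Boolean product $u=Az$, and if $u_\ctl=1$, set all coordinates in $J$ to zero. A \emph{start vector} is a nonzero vector $z^0$, supported outside $J\cup\{\ctl,\acc\}$, whose orbit reaches $0$. The machine \emph{accepts} $z^0$ if some vector in the orbit has $z_\acc=1$, and \emph{rejects} it otherwise.
\end{definition}

We identify a vector with its support, and say that $i$ \emph{reads} $j$ if $A_{ij}=1$. The orbit of a start vector reaches $0$ within $2^m$ steps. Also, $\Phi(z)=0$ only if $Az=0$.

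\begin{theorem}\label{thm:machine}
It is $\PSPACE$-hard to decide whether an erasing machine accepts the start vector $\{1\}$, even if coordinate $1$ reads nothing.
\end{theorem}
\begin{proof}
Take a polynomial-space Turing machine that always halts, and an input. Build a circuit of NOR gates that computes the next configuration, and also whether the current one is halting and whether it is accepting. Number the inputs $1,\dots,s$ and the gates $s+1,\dots,s+q$ in topological order, and let node $0$ be the constant $1$. Besides $1,\ctl,\acc$, we use coordinates $(j,w)$ with $0\le j\le q$ and $0\le w\le s+j$, which form \emph{layer $j$}.
\begin{itemize}[itemsep=0em]
\item For $j\ge1$ and $w<s+j$, the coordinate $(j,w)$ reads $(j-1,w)$. The coordinate $(j,s+j)$ reads $(j-1,0)$ and belongs to $J$.
\item The coordinate $(0,0)$ reads $(q,0)$ and $1$. For $w\ge1$, $(0,w)$ reads the coordinate of layer $q$ that holds bit $w$ of the next configuration. It also reads $1$ if bit $w$ of the initial configuration is $1$. All of layer $0$ belongs to $J$.
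\item The coordinate $\ctl$ reads $(j-1,w)$ for every $j\ge1$ and every input $w$ of gate $s+j$. It also reads the halting output in layer $q$, and $\acc$ reads the accepting output there.
\end{itemize}
At most one layer is nonzero at any time. When the data move from layer $j-1$ to layer $j$, the bit $u_\ctl$ is the OR of the inputs of gate $s+j$, so $(j,s+j)$ receives their NOR. From layer $q$ the next configuration returns to layer $0$, unless the current one is halting. In that case layer $0$ is erased, $\acc$ records the answer, and the following vector is $0$.
\end{proof}

Fix a machine, and let $L\ge m^2$ be a large multiple of the constant $k$ below. The construction uses constants $\mu,k,D$, and then $\varepsilon,\Lambda,\gamma,\delta,\sigma,\zeta$. Each of the last six is a positive rational that is sufficiently small in terms of $\lambda$, $r$ and the constants before it. When an estimate is used to choose one of them, its implied constant depends only on earlier ones.

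\subsection{Wires}
Let $\kappa_0=\max\{\lambda/b,b/\lambda\}$. Since $2\sqrt{\lambda b}=2\sqrt{\kappa_0}/(1+\kappa_0)$, condition \eqref{eq:range} lets us choose a rational $\mu$ with
\begin{equation}\label{eq:mu}
1<\mu^2<\kappa_0,\qquad \frac{2r\mu}{1+\mu^2}<1 .
\end{equation}
Note that $\mu>r$. Fix a rational $\kappa\in(\mu^2,\kappa_0)$. For an integer $k\ge3$ and a rational $D>0$, put
\[
d_s=D^{\,s\bmod k},\qquad \chi_s=\frac{\lambda/d_{s-1}+b/d_s}{\lambda/d_{s+1}+b/d_s}.
\]
Pairing the numerator of each $\chi_s$ with the denominator of $\chi_{s-1}$ gives
\[
\prod_{s=1}^k\chi_s=\Bigl(\frac{\lambda D+b}{\lambda+bD}\Bigr)^{k-1}\frac{\lambda D^{1-k}+b}{\lambda+bD^{1-k}} .
\]
This tends to $(\lambda/b)^{k-2}$ as $D\to\infty$, and to $(b/\lambda)^{k-2}$ as $D\to0$. So we can fix $k$ and $D$ with $\alpha:=\kappa^{-k}\prod_{s=1}^k\chi_s>1$. (For $\lambda\in\{0,1/2,1\}$ the product is always $1$.) Define $u_1=1$ and $u_{s+1}=u_s\chi_s/\kappa$, so that $u_{s+k}=\alpha u_s$.

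A \emph{wire} of length $\ell$, a multiple of $k$, is a path of classes $1,\dots,\ell$ with nominal degrees $d_1,\dots,d_\ell$. Class $1$ is joined to a \emph{source}, which we number $0$. Class $\ell$ may be joined to a \emph{target}, which we number $\ell+1$. Sources and targets have nominal degree $1/2$, $1$ or $2$. The weights of the edges $\{0,1\},\dots,\{\ell-1,\ell\}$ repeat the pattern $u_1,\dots,u_k$, except that the first weight is doubled.

In a \emph{heavy} wire we also multiply the weights of the last $j_0$ periods by $\alpha,\alpha^2,\dots,\alpha^{j_0}$. We call these periods its \emph{growing part}. Here $j_0=O(\log L)$ is the least integer for which the growing part of a heavy wire without a target has total nominal size $H\ge L^{10}$. A wire of \emph{scale} $W$ has all these weights multiplied by $W$; the default scale is $1$. Finally, the edge to the target has $\zeta^2$ times the weight of $\{\ell-1,\ell\}$.

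The nominal ratio $q_{s,s-1}(\lambda)/q_{s,s+1}(\lambda)$ is at least $\kappa$ at every class $s$ of a wire. After realization we therefore have
\begin{equation}\label{eq:current}
q_{s,s-1}(\lambda)\ge\mu^2q_{s,s+1}(\lambda),\qquad q_{\ell,\ell+1}(\lambda)=O(\zeta^2).
\end{equation}

\subsection{Latches}
The \emph{level} of a configuration is $|S|/(\Lambda n)$. It determines $a$, which decreases as the level grows. There is one special class $\gr$, the \emph{ground}, which serves as a reservoir of residents.

A \emph{cell} is a class with a loop that is the target of its own \emph{ground wire}. This wire has source $\gr$, length $2L$ and scale $L$. A \emph{latch} is a path of cells $Z_1,\dots,Z_\nu$ joined by edges of weight $1$. Its \emph{output} is $Z_\nu$. Wires other than ground wires are called \emph{signal wires}. They enter a latch at $Z_1$ and leave it at $Z_\nu$.

Each latch has a \emph{threshold} $\theta$ and is either \emph{low} or \emph{high}. Its cells have nominal degree $d=1/2$ if it is low, and $d=2$ if it is high. Let $a^*$ be the value of $a$ at level $\theta$. The loop of each cell has $\omega$ times the weight of the edge to its ground wire, where
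\begin{equation}\label{eq:omega}
\omega=\frac{a^*d+b}{(r-1)(a^*+b)} .
\end{equation}
The other edges at a cell will have total weight $O(m)=o(L)$, so their total rate is $o(1)$. Hence the growth rate of rare mutants in a cell $i$ is
\begin{equation}\label{eq:Gamma}
\Gamma_i(a):=rq_{ii}(a)-q_i(a)
=\frac{(r-1)\omega(a+b)-(ad+b)}{1+\omega}+o(1)
=\frac{b(1-d)(a-a^*)}{(1+\omega)(a^*+b)}+o(1).
\end{equation}
A latch is \emph{enabled} if $\Gamma_i(a)\ge\gamma$ for all its cells, and \emph{disabled} if $\Gamma_i(a)\le-\gamma$ for all of them.

For an integer $j$, we say loosely that the level is \emph{at most $j$} if it is at most $j+1/40$, and \emph{at least $j$} if it is at least $j-1/40$. A low latch has \emph{rank} $j$ if it is enabled when the level is at most $j$ and disabled when the level is at least $j+1$. For a high latch of rank $j$, the two words are exchanged. By \eqref{eq:Gamma} and the choice of $\gamma$, a latch has rank $j\le4$ whenever $\theta\in[j+0.07,\,j+0.93]$. We take $\theta=j+1/2$.

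\subsection{The blueprint}
We use the following latches. Each entry in the last column is a signal wire of length $L^5$.
\begin{center}
\begin{tabular}{lllll}
\hline
Latch & Kind & Rank & Cells & Incoming signal wires\\
\hline
$X_i$, $i\in J$ & low & $0$ & $2L$ & from each $Y_j$ with $A_{ij}=1$\\
$X_i$, $i\notin J$ & low & $1$ & $2L$ & from each $Y_j$ with $A_{ij}=1$\\
$Y_i$ & high & $2$ & $2L$ & from $X_i$\\
$T$ & low & $4$ & $L^6$ & from every $X_i$\\
$T'$ & high & $2$ & $L^6$ & from every $X_i$\\
\hline
\end{tabular}
\end{center}
The level is driven by six heavy wires without targets, called \emph{meters}. There are two \emph{tock meters} of length $L^3$ with source $T'$, three \emph{tick meters} of length $L^4$ with source $T$, and one \emph{data meter} of length $L^5$ with source $X_\ctl$.

A further class $\fu$, the \emph{fuse}, has nominal degree $1$ and a loop of weight $L$. A signal wire of length $L^5$ leads from $X_\acc$ to $\fu$, and one of length $L^8$ leads from $\fu$ to $\gr$. The ground has nominal degree $1$ and a loop whose weight makes the total nominal size equal to $H/\Lambda$. Both $\fu$ and $\gr$ have $\Gamma(a)=(r-1)(a+b)-o(1)\ge\gamma$ at every level. We treat them as one-cell latches that have no ground wire and are always enabled.

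We make one exception, which matters only for Theorem~\ref{thm:uniform}. The first cell of $X_1$, the \emph{start cell}, has a heavy ground wire of scale $1/100$. Its loop is still given by \eqref{eq:omega}, so its nominal size is $\Theta(\zeta^2H)$.

Let $G$ be the realization of this blueprint. A wire \emph{delivers} if every class in its second half has density at least $1-2\varepsilon$. A wire with a target is \emph{silent} if its class $\ell-L$ is empty, and a meter is \emph{silent} if its second half is empty. A latch is \emph{on} if its output has density at least $\delta$.

The classes outside $\gr$ and the growing parts of the meters have total nominal size at most $H/50$. Indeed, the start cell and the growing part of its ground wire contribute $H/100+O(\zeta^2H)$, and the rest contribute $O(L^8)$. So, while $\gr$ is empty,
\begin{equation}\label{eq:level}
\#\{\text{meters that deliver}\}\ \le\ \text{level}\ \le\ \#\{\text{meters that are not silent}\},
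\end{equation}
in the loose sense above. In particular the level is below $7$.

\section{Analysis of Wires and Latches}\label{sec:gadgets}
Each statement in this section means that, for fixed times, its hypothesis holds and its conclusion fails with probability $e^{-\Omega(L)}$. Since $L\ge m^2$, a union bound shows that with probability $1-e^{-\Omega(L)}$ all the statements hold for all times up to $2^mL^9$. We may then use them as deterministic rules, also at random times.

Statements concluding that something is empty, silent, armed or clean are asserted only \emph{up to the first time at which $\gr$ is nonempty}. Theorem~\ref{thm:establish} and the statements (W1), (L1) and Theorem~\ref{thm:flood} hold at every level. We regard all classes as empty at negative times.

In Theorem~\ref{thm:upper} we always take $Q_{ij}=rq_{ij}(\lambda)$ for $j\ne i$. The diagonal entry is $-(1-7r\Lambda)q_i(\lambda)$ for a class of a wire, $-\gamma$ for a cell of a latch assumed to be disabled, and $r-1$ otherwise. Below level $7$ we have $a\ge(1-7r\Lambda)\lambda$, so Theorem~\ref{thm:drift} gives $\Delta\le Qx$. For the vector $\phi_s=\mu^s$ on a wire, \eqref{eq:mu} and \eqref{eq:current} give
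\begin{equation}\label{eq:subcritical}
(Q\phi)_s\le q_s(\lambda)\Bigl(\frac{2r\mu}{1+\mu^2}-1+7r\Lambda\Bigr)\phi_s\le-\gamma\phi_s .
\end{equation}
Fix also a constant $R$ such that $(Q\phi)_i\le R\phi_i$ whenever $0\le\phi_j\le\mu\phi_i$ for all neighbors $j$ of $i$.

\subsection{Wires}
\begin{theorem}[Wires]\label{thm:wires}
There are constants $0<c<C$ such that the following hold for every wire of length $\ell$.
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=0em]
\item If the source has density at least $\delta$ throughout $[t-C\ell,t-c\ell]$, the wire delivers at time $t$. If this holds throughout $[t-C\ell,t]$, all its classes have density at least $\delta/2$ at time $t$.
\item If the source is empty throughout $[t-C\ell,t-c\ell]$, the wire is silent at time $t$.
\item If the source is empty throughout $[t-L^2,t)$, class $1$ is empty at time $t$.
\item If the source and the target (if any) are empty throughout $[t-C\ell,t]$, the whole wire is empty at time $t$.
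\end{enumerate}
In (W2) the interval may begin before time $0$ if the wire is initially empty. The same holds for (W3) if its first $L$ classes are initially empty.
\end{theorem}
\begin{proof}
We treat the statements about emptiness first.

\paragraph{Upper bounds.}
For (W2), let $t_0=t-C\ell$ and $t_1=t-c\ell$. By \eqref{eq:subcritical},
\[
\psi_s(t')=\mu^se^{-\gamma(t'-t_0)}+\mu^{s-\ell-1}+\mu^{-s}e^{R(t'-t_1)}
\]
is an upper barrier on the wire. It is at least $1$ at time $t_0$, at the target, and at the source after $t_1$. For large $C$ and small $c$ we have $\psi_{\ell-L}(t)=e^{-\Omega(L)}$, so Theorem~\ref{thm:upper} applies. For a meter we omit the middle term, and then $\psi_s(t)=e^{-\Omega(L)}$ for all $s\ge\ell/2$. For (W4) we keep only the first term. For (W3) we use $\mu^se^{-\gamma(t'-t+L^2)}+\mu^{s-L-1}$ on the classes $1,\dots,L$. If an interval begins before time $0$, we start the same barrier at time $0$.

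\paragraph{Lower bounds.}
Let $v_1>0$ be a small constant and $v_2$ a large one. Given $t_0$, put $t_1=t_0+(\ell+1/\sigma)/v_1$. For $0\le s\le\ell$ define
\[
\psi_s(t')=\Bigl(\min\bigl\{\,1-\varepsilon,\ \ \sigma\bigl(v_1(t'-t_0)-s\bigr),\ \ \delta+\sigma s-\sigma v_2(t'-t_1)_+\bigr\}\Bigr)_+ .
\]
This is a front that fills the wire by time $t_1$, followed by a front that empties it. Consecutive values differ by at most $\sigma$, and the target contributes an error of $O(\zeta^2)$ to \eqref{eq:Flower}. We check that $\psi$ is a lower barrier at a class $s\ge1$ with $\psi_s>0$.
\begin{itemize}[itemsep=0em]
\item Suppose $t'>t_1$ and the third term is the minimum. Then $\psi_s'=-\sigma v_2$, while $F_s\ge-O(\sigma)$. In the remaining cases $\psi_s'\le\sigma v_1$.
\item Suppose $\psi_s\ge\delta/2$. Then \eqref{eq:Flower} gives $F_s\ge\Omega(\delta)-O(\sigma)=\Omega(\delta)$.
\item Otherwise $t'<t_1$, the second term is the minimum, and $\psi_{s-1}=\psi_s+\sigma$. Then $F_s\ge\sigma(q_{s,s-1}(a)-q_{s,s+1}(a))-O(\zeta^2)$. For every $a\in[\lambda/r,\lambda]$, \eqref{eq:current} gives $q_{s,s-1}(a)\ge(\mu^2/r)q_{s,s+1}(a)$. As $\mu^2>r$, we obtain $F_s=\Omega(\sigma)$.
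\end{itemize}
In each case $F_s-\psi_s'$ is at least a positive constant. Moreover $\psi(t_0)=0$, $\psi_0\le\delta$, and $\psi_0$ vanishes after time $t_1+\delta/(\sigma v_2)$. For the first part of (W1), choose $t_1=t-c\ell-\delta/(\sigma v_2)$ with $c\le1/(4v_2)$. Then $\psi_s(t)=1-\varepsilon$ for $s\ge\ell/2$. For the second part choose $t_1=t$. Both parts follow from Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Latches}
The \emph{body} of a latch consists of its cells, their ground wires, and the last $L$ classes of its incoming signal wires. Its \emph{rear} consists of the cells $Z_j$ with $j>L$ and their ground wires. Suppose that the output has been empty during the last $L^2$ units of time. Then we call the latch \emph{armed} if its rear is empty, and \emph{clean} if its body is empty. Its \emph{input is silent} if all incoming signal wires are silent.

\begin{theorem}[Latches]\label{thm:latches}
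The following hold for every latch.
\begin{enumerate}[label=\textup{(L\arabic*)},itemsep=0em]
\item Suppose that one of the last $j$ cells has density at least $P^{-2}$ at time $t$, and that the latch is enabled from then on. Then it is on from time $t+O(j\log L)$ for as long as it stays enabled. The first cell has density at least $P^{-2}$ whenever an incoming wire has delivered for one unit of time.
\item If the latch is disabled throughout $[t-2L^2,t]$, it is armed at time $t$. If its input is also silent throughout that interval, it is clean at time $t$.
\item A clean latch stays clean for as long as its input is silent.
\end{enumerate}
\end{theorem}
\begin{proof}
For (L1), suppose a neighbor of a cell $i$ has density at least $\delta$ for one unit of time. By \eqref{eq:Flower}, $F_i\ge b\delta/P-O(\psi_i)$. So a linear function rising from $0$ to $2P^{-2}$ in that time is a lower barrier, and the cell reaches density $P^{-2}$. Next, in an enabled cell,
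\begin{equation}\label{eq:growth}
F_i(x,a)\ge\Gamma_i(a)x_i-O(x_i^2)\ge\tfrac34\gamma x_i\qquad\text{for }x_i\le2\delta .
\end{equation}
So $\min\{2\delta,P^{-2}e^{\gamma(t'-t)/4}\}$ is a lower barrier. The cell reaches density $\delta$ in time $O(\log L)$ and keeps it while enabled. Repeating this along the latch proves (L1).

For (L2), let $U$ consist of $Z_2,\dots,Z_\nu$, their ground wires, and the first $L$ classes of each outgoing wire. Define $\phi(\gr)=0$ and
\[
\phi(Z_j)=\mu^{-\min\{j-1,L\}},\qquad
\phi_s=\begin{cases}\zeta\mu^{s-\ell}\phi(Z_j)&\text{on the ground wire of }Z_j,\\ \mu^{s-L}&\text{on an outgoing wire.}\end{cases}
\]
At a cell, $Q\phi\le(-\gamma+O(\zeta)+o(1))\phi$. At the last class of a ground wire, \eqref{eq:current} and \eqref{eq:subcritical} give $Q\phi\le(-\gamma+O(\zeta))\phi$. Elsewhere in $U$, \eqref{eq:subcritical} applies directly. Thus $Q\phi\le-\gamma\phi/2$ on $U$. Also $\phi\ge\zeta\mu^{-3L}$ on $U$, and $\phi\ge1$ on all neighbors of $U$ except $\gr$. Apply Theorem~\ref{thm:upper} to
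\[
\psi(t')=\bigl(1+\zeta^{-1}\mu^{3L}e^{-\gamma(t'-t+2L^2)/2}\bigr)\phi .
\]
For $t'\in[t-L^2,t]$ this is at most $2\mu^{-L}$ on the rear, so the latch is armed at time $t$. If the input is silent, enlarge $U$ to contain the whole body. Put $\phi(Z_j)=\mu^{-L}$ for all $j$, and define $\phi$ on the last $L$ classes of an incoming signal wire as on the ground wire of $Z_1$. The new neighbors of $U$ are empty, so the same argument shows that the body is empty.

For (L3), consider the classes adjacent to the body. They are $\gr$, the classes $\ell-L$ of the incoming signal wires, and the first classes of the outgoing wires. The last of these are empty by (W3) whenever the latch is clean. So no mutant can enter the body in the next step, and we conclude by induction.
\end{proof}

The clock needs one more property. When the first mutant reaches the output of a long latch, the latch must be about to turn on for good. Densities are too coarse to show this, so we count mutants.

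\begin{theorem}[Establishment]\label{thm:establish}
Let $N$ be the number of mutants in a given set of cells of a latch. Suppose that the latch is enabled throughout $[t_1,t+L^2]$ and that $N$ changes at least $L$ times during $[t_1,t]$. Then one of these cells has density at least $\delta$ at some time in $[t_1,t+L^2]$.
\end{theorem}
\begin{proof}
Run the process from $t_1$, and stop when the latch is not enabled or one of the cells has density at least $\delta$. Before that, Theorem~\ref{thm:drift} and \eqref{eq:growth} give $\Delta_i\ge\gamma x_i/2$ for each of the cells. (First delete the mutants outside $V_i$, keeping $a$ fixed.) So the expected increase of $N$ in a step is at least $\gamma N/(2n)$, while $N$ decreases with probability $O(N/n)$. Hence a change occurs with probability at least $\gamma N/(2n)$, and it is an increase with conditional probability at least $1/2+\eta$ for a constant $\eta>0$.

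Let $I$ count the changes. For a small constant $\eta'>0$, the process $\exp(-\eta'(N-\eta I))$ is a supermartingale that starts at most at $1$. So, except with probability $e^{-\Omega(L)}$, we always have $N\ge\eta I-\eta L/2$. Then $N\ge\eta I/2$ once $I\ge L$, and there are $O(n)$ changes before we stop. For $I\ge L$, the wait for the next change exceeds a suitable time $O(L/I)$ with probability at most $e^{-L}$. Summing over $I$, we stop within time $O(L\log n)<L^2$ of the $L$th change.
\end{proof}

\begin{theorem}[Timers]\label{thm:timer}
Suppose that $T$ or $T'$ is armed at time $t_0$. Let $\tau$ be the first later time at which its output is nonempty. Then $\tau>t_0+c'L^6$ for a constant $c'>0$. If the latch is enabled throughout $[t_0+c'L^6,\tau+2L^2]$, then it is on from $\tau+2L^2$ for as long as it stays enabled.
\end{theorem}
\begin{proof}
By (W3), the first classes of the outgoing wires are empty up to time $\tau$. Give $Z_j$ and its ground wire the value $\mu^{L-j}e^{R(t-t_0)}$ for $j\ge L$. This is an upper barrier on the rear, and it is at least $1$ on $Z_L$. So the last $L$ cells are empty up to time $\min\{\tau,t_0+c'L^6\}$ if $c'$ is small. This gives the first claim.

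Before $\tau$, a mutant can enter the set formed by $Z_{j+1},\dots,Z_\nu$ and their ground wires only from $Z_j$. So each of the last $L$ cells receives a mutant between $t_0+c'L^6$ and $\tau$. Theorem~\ref{thm:establish} and (L1) give the second claim.
\end{proof}

\begin{theorem}[Flooding]\label{thm:flood}
If $\fu$ or $\gr$ has density at least $P^{-2}$ at some time, then fixation occurs within a further time $O(L^8)$.
\end{theorem}
\begin{proof}
Both classes are always enabled. So by (L1) and (W1), $\gr$ is on from some time within $O(L^8)$, and soon all ground wires deliver. By \eqref{eq:Flower}, every cell $i$ with a ground wire then has $F_i\ge\Omega(1)-O(x_i)$. A linear lower barrier shows that it reaches and keeps density $\delta$, at any level. Now (W1) and (L1) show that after time $O(L^8)$ every class has density at least $\delta/2$. By \eqref{eq:Flower}, a constant vector that rises slowly from $\delta/2$ to $1-\varepsilon$ is a lower barrier on all classes. Thus, after a further time $O(1)$, the resident densities $w_i=1-x_i$ all stay below $2\varepsilon$.

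Let $r_1=r(1-2\varepsilon)$, so that $r_1^2>r$. While all $w_i\le2\varepsilon$ we have $a\in[\lambda/r,\lambda/r_1]$, and Theorem~\ref{thm:drift} gives
\[
-\Delta_i\le\sum_j\beta_{ij}\Bigl(\frac{\lambda}{r_1}w_j-\frac{\lambda r_1}{r}w_i\Bigr)+b\Bigl(\frac1{r_1}\sum_j\rho_{ij}w_j-w_i\Bigr)+O(1/K)\Bigl(w_i+\sum_j\rho_{ij}w_j\Bigr).
\]
The coefficients on the right sum to at most $-b(1-1/r_1)+O(1/K)$. So a constant vector that decays at a fixed exponential rate is an upper barrier for $w$. Theorem~\ref{thm:upper}, applied to the residents, shows that none is left after time $L$.
\end{proof}

\section{PSPACE-Completeness}\label{sec:main}
We now follow the process through one cycle of the clock. The latch $T$ raises the level to $3$, which moves the data from the $X_i$ to the $Y_i$. Later $T'$ raises it to $5$, which resets $T$. The level then falls to $0$, and the data return to the $X_i$ through the matrix $A$. The lengths $L^3\ll L^4\ll L^5\ll L^6$ keep these events in order.

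\begin{theorem}[Simulation]\label{thm:simulation}
Let $z^0$ be a start vector, and let $S_0$ be the union of the first cells of the latches $X_i$ with $z^0_i=1$. Then $\fp_G^{\lambda,r}(S_0)\ge1-e^{-\Omega(L)}$ if the machine accepts $z^0$, and $\fp_G^{\lambda,r}(S_0)\le e^{-\Omega(L)}$ if it rejects $z^0$.
\end{theorem}
\begin{proof}
We assume that all the rules of Section~\ref{sec:gadgets} hold, and we use (W1), (W2) and \eqref{eq:level} without comment. Say that the process is \emph{ready with $z$} at time $\tau$ if the following two conditions hold.
\begin{itemize}[itemsep=0em]
\item Throughout $[\tau-L^{11/2},\tau)$, the level is at most $1$ and the outputs of $T$ and $T'$ are empty. Throughout $[\tau-L^{11/2},\tau]$, the latch $X_i$ is on if $z_i=1$ and clean if $z_i=0$.
\item If $T$ stays enabled after $\tau$, it is on from $\tau+2L^2$ for as long as it stays enabled.
\end{itemize}

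\begin{claim}\label{claim:cycle}
Suppose that the process is ready with $z\ne0$ at time $\tau$, and let $z'=\Phi(z)$. There are times $\tau'\le\tau+L^7$ and $\tau''\ge\tau'+\Omega(L^6)$ such that the following hold as long as $\gr$ is empty.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item If $z'\ne0$, then $\tau''\le\tau'+L^7$ and the process is ready with $z'$ at time $\tau''$.
\item If $z'=0$, then $\tau''=\infty$, and all of $X_i,Y_i,T,T'$ are clean from $\tau'+O(L^5)$ on.
\item If $z_\acc=0$, the output of $X_\acc$ is empty during $[\tau,\tau']$. If also $z'_\acc=0$, it is empty during $[\tau,\tau'']$.
\end{enumerate}
\end{claim}
\begin{proof}
We split the cycle into three parts.

\paragraph{From tick to tock.}
The $Y_i$ and $T'$ were disabled before $\tau$. By (L2), they are armed at time $\tau$, their outputs have been empty since $\tau-L^{11/2}+2L^2$, and $Y_i$ is clean at time $\tau$ if $z_i=0$. Let $\tau'$ be the first time after $\tau$ at which the output of $T'$ is nonempty. Theorem~\ref{thm:timer} gives $\tau'\ge\tau+\Omega(L^6)$.

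Until $\tau'$ the tock meters are silent, so the level is at most $4$ and $T$ is enabled. Hence $T$ is on from $\tau+2L^2$ until $\tau'$, and
\begin{equation}\label{eq:A}
\text{the tick meters deliver from $\tau+O(L^4)$ until $\tau'+\Omega(L^4)$.}
\end{equation}
In this interval the level is at least $3$, so the $X_i$ are disabled and the $Y_i$ and $T'$ are enabled. By (L2), the outputs of the $X_i$ are empty from $\tau+O(L^4)$ until $\tau'$. Therefore
\begin{equation}\label{eq:B}
\text{all wires leaving the $X_i$ are silent from $\tau+O(L^5)$ until $\tau'+\Omega(L^5)$.}
\end{equation}

If $z_i=1$, the wires leaving $X_i$ deliver from $\tau$ until $\tau+\Omega(L^5)$. This is long after $Y_i$ and $T'$ become enabled. By (L1), $Y_i$ is on from $\tau+O(L^4)$ until $\tau'$. Since $z\ne0$, (L1) also gives $\tau'\le\tau+L^7$.

If $z_i=0$, then $X_i$ stays clean until $\tau+\Omega(L^5)$ by (L3), because all wires leaving the $Y_j$ are silent until then. So its output is empty all the way to $\tau'$, and $Y_i$ stays clean until $\tau'+\Omega(L^5)$.

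\paragraph{The clock after the tock.}
By \eqref{eq:A} and Theorem~\ref{thm:timer}, $T'$ is on from $\tau'+2L^2$ until $\tau'+\Omega(L^4)$. So the tock meters deliver, and the level is at least $5$, from $\tau'+O(L^3)$ until $\tau'+\Omega(L^4)$. By \eqref{eq:B} and (L2), $T$ is clean from some time $t_0=\tau'+O(L^3)$. Let $\tau''$ be the first time after $t_0$ at which its output is nonempty. Then $\tau''\ge\tau'+\Omega(L^6)$ by Theorem~\ref{thm:timer}, and the tick meters are silent from $\tau'+O(L^4)$ until $\tau''$.

By \eqref{eq:B}, the level is at most $2$ from $\tau'+O(L^4)$ until $\tau'+\Omega(L^5)$. So $T'$ is disabled, its output empties, and the tock meters are silent from a time $\tau'+O(L^4)$. While they are silent, the level is at most $1$ and $T'$ stays disabled. By induction on time, they remain silent until $\tau''$. Thus, from $\tau'+O(L^4)$ until $\tau''$:
\begin{itemize}[itemsep=0em]
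\item the level is at most $1$, and it is $0$ whenever the data meter is silent, in particular until $\tau'+\Omega(L^5)$;
\item the $Y_j$ and $T'$ are disabled and have empty outputs, and $T$ is enabled.
\end{itemize}

\paragraph{The data after the tock.}
Let $u=Az$. If $z_j=0$, we have now shown that the output of $Y_j$ is empty from long before $\tau$ until $\tau''$. So if $u_i=0$, the input of $X_i$ is silent throughout $[\tau,\tau'']$. As $X_i$ was disabled before $\tau'$, it is clean throughout $[\tau',\tau'']$. This proves (iii).

If $u_i=1$, some wire into $X_i$ delivers from $\tau'$ until $\tau'+\Omega(L^5)$. The level is $0$ from $\tau'+O(L^4)$ until $\tau'+\Omega(L^5)$. So $X_i$ is on from $\tau'+O(L^4)$ for as long as it stays enabled. In either case, its input is silent from $\tau'+O(L^5)$ until $\tau''$.

If $u_\ctl=0$, the data meter stays silent and all $X_i$ stay enabled until $\tau''$. If $u_\ctl=1$, then $X_\ctl$ stays on, and the level is $1$ from $\tau'+O(L^5)$ until $\tau''$. The $X_i$ with $i\notin J$ stay enabled, while those with $i\in J$ are disabled and become clean. In both cases, from $\tau'+O(L^5)$ until $\tau''$, the latch $X_i$ is on if $z'_i=1$ and clean if $z'_i=0$.

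If $z'\ne0$, a wire into $T$ delivers, so $\tau''\le\tau'+L^7$ by (L1). Theorem~\ref{thm:timer} gives the second condition of readiness, which proves (i). If $z'=0$, then $u=0$ and the outputs of all $X_i$ stay empty. So $T$ stays clean, and the $Y_i$ and $T'$ become clean by (L2). This proves (ii).
\end{proof}

\paragraph{The first tick.}
At time $0$, every latch is clean except the $X_i$ with $z^0_i=1$. Let $\tau$ be the first time at which the output of $T$ is nonempty, so that $\tau=\Omega(L^6)$. Until then the tick meters are silent. The $Y_j$ and $T'$ are clean until time $\Omega(L^5)$. The induction used above shows that the tock meters stay silent until $\tau$, and that these latches stay disabled with empty outputs. So the $X_i$ with $z^0_i=0$ stay clean and the level is $0$. By (L1), the other $X_i$ are on from time $L^2$ until $\tau$, and $\tau\le L^7$. Hence the process is ready with $z^0$ at time $\tau$.

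\paragraph{The outcome.}
We apply Claim~\ref{claim:cycle} at most $2^m$ times. By (L3), $\fu$ is clean as long as the output of $X_\acc$ has always been empty. Likewise $\gr$ is clean until $\Omega(L^8)$ time after $\fu$ first receives a mutant.

If the machine rejects, then by (iii) both $\fu$ and $\gr$ are always clean. By (ii) all latches become clean and stay so, and then (W4) empties all wires. The mutants are extinct.

If the machine accepts, consider the first cycle with $z'_\acc=1$. The fuse is clean until the time $\tau'$ of that cycle, so $\gr$ is empty until $\tau'+\Omega(L^8)$ and the cycle is completed. The latch $X_\acc$ is on for time $L^{11/2}$, so its wire to $\fu$ delivers. By (L1) and Theorem~\ref{thm:flood}, the mutants fix.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Fix rational $\lambda$ and $r$ satisfying \eqref{eq:range}. There is a constant $c>0$ for which the following promise problem is $\PSPACE$-complete. Given a connected simple graph $G$ on $n$ vertices and a set $S\subseteq V$, decide whether
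\[
\fp_G^{\lambda,r}(S)\ge1-2^{-n^c}\qquad\text{or}\qquad\fp_G^{\lambda,r}(S)\le2^{-n^c}.
\]
Hardness holds even if the ratio of the maximum to the minimum degree is bounded by a constant depending only on $\lambda$ and $r$.
\end{theorem}
\begin{proof}
For $r>1$, hardness follows from Theorems~\ref{thm:machine} and~\ref{thm:simulation} with $L=\Theta(m^2)$, since $n=L^{O(1)}$. The nominal degrees lie in a fixed finite set, which bounds the degree ratio. For $r<1$, use \eqref{eq:swap} and the closure of $\PSPACE$ under complement.

For membership, note that from any configuration the process absorbs within $n$ steps with probability $n^{-O(n)}$ or more. So for large $n$, the fixation probability is within $2^{-n}$ of the $(S,V)$ entry of the $2^{n^2}$th power of the transition matrix. Recursive squaring with polynomially many bits of precision approximates this entry in polynomial space.
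\end{proof}

For $\lambda\in\{0,1/2,1\}$ and fixed $r\neq 1$, the expected absorption time on every connected undirected graph is polynomial~\cite{DKPT22,BHMN25a,DGM14}. Simulation then gives additive approximations. For $r=1$ and any $\lambda$, the fixation probability is additive over the initial mutants~\cite{BHMN25a}. The values for single mutants are then the stationary distribution of an irreducible chain with $n$ states, and can be computed exactly. We obtain the following classification.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Suppose $\BPP\ne\PSPACE$, and let $\lambda\in[0,1]$ be rational. Then $\fp_G^{\lambda,r}(S)$ can be approximated within $\pm1/3$ in randomized polynomial time for every fixed rational $r>0$ if and only if $\lambda\in\{0,1/2,1\}$.
\end{corollary}

\section{A Single Mutant, and Monotonicity}\label{sec:further}
\subsection{A uniformly placed mutant}
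Write $\fp_G^{\lambda,r}=\frac1n\sum_{v\in V}\fp_G^{\lambda,r}(\{v\})$. For Bd updating and $r>1$, this quantity has a fully polynomial randomized approximation scheme~\cite{DGM14}.

\begin{theorem}\label{thm:uniform}
Fix rational $\lambda$ and $r>1$ satisfying \eqref{eq:range}. There is a constant $\varepsilon_0>0$ such that approximating $\fp_G^{\lambda,r}$ within $\pm\varepsilon_0$ on connected simple graphs is $\PSPACE$-hard.
\end{theorem}
\begin{proof}
Build $G$ from a machine as in Theorem~\ref{thm:machine}. With probability $1-o(1)$, the initial mutant is in one of the following three places.

\paragraph{The ground.}
We show that it fixes with probability $1-1/r+o(1)$. Let $N$ be the number of mutants in $\gr$. While $x_\gr\le P^{-2}$, this number decreases with probability at most $(a+b+o(1))N/n$. By Theorem~\ref{thm:drift}, its expected increase is at least $((r-1)(a+b)-o(1))N/n$. So increases are at least $r-o(1)$ times as likely as decreases. By gambler's ruin, the density reaches $P^{-2}$ with probability at least $1-1/r-o(1)$, and Theorem~\ref{thm:flood} applies.

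Conversely, suppose there are boundedly many mutants, all in $\gr$. As $\rho_{\gr\gr}=1-o(1)$, the next change is a loss with probability $1/(1+r)+o(1)$, and a gain outside $\gr$ with probability $o(1)$. Any bounded number of changes thus follows, in the limit, a walk that hits $0$ with probability $1/r$. So extinction has probability at least $1/r-o(1)$.

\paragraph{The growing part of a meter.}
By (W3), class $1$ of the meter stays empty. So all latches stay clean, and (W4) empties the meter. Fixation has probability $o(1)$.

\paragraph{The start cell, or the growing part of its ground wire.}
All latches other than $X_1$ are initially clean. As in the analysis of the first tick, the level is $0$ and $X_1$ is enabled until that tick, which takes time $\Omega(L^6)$. Let $N$ be the number of mutants in the cells of $X_1$. As in Theorem~\ref{thm:timer}, these cells receive their first mutants in order, so the output is empty until after the $L$th change of $N$.

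If this change occurs by time $L^4$, then $X_1$ is on from time $O(L^4)$ by Theorem~\ref{thm:establish} and (L1). The process is then ready with $\{1\}$ at the first tick, and the proof of Theorem~\ref{thm:simulation} applies.

Otherwise $N$ is constant on an interval of length $L^3$. While $0<N\le L$, each step changes $N$ with probability $\Omega(1/n)$. So $N=0$ on that interval, except with probability $e^{-\Omega(L)}$. By (W4) the ground wires of $X_1$ are empty at its end. No other class has received a mutant, so the mutants are extinct.

Hence fixation has probability $o(1)$ if the machine rejects. Suppose it accepts and the mutant is in the start cell. Each of the first $L$ changes is an increase with probability at least $1/2+\eta$, as in Theorem~\ref{thm:establish}. So with probability $\Omega(1)$, $N$ does not hit $0$ during these changes. This excludes the second alternative, and fixation has probability $\Omega(1)$.

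\medskip
The start cell contains a constant fraction of all vertices. So $\fp_G^{\lambda,r}-(1-1/r)|V_\gr|/n$ is $o(1)$ if the machine rejects, and at least a positive constant if it accepts.
\end{proof}

\subsection{Failure of monotonicity}
\begin{theorem}\label{thm:monotone}
Fix rational $\lambda$ and $r>1$ satisfying \eqref{eq:range}. There are constants $c>0$ and $r'>r$, and arbitrarily large connected simple graphs of each of the following two kinds.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0em]
\item There are sets $S\subset S'$ with $\fp_G^{\lambda,r}(S)\ge1-2^{-n^c}$ and $\fp_G^{\lambda,r}(S')\le2^{-n^c}$.
\item There is a set $S$ with $\fp_G^{\lambda,r}(S)\ge1-2^{-n^c}$ and $\fp_G^{\lambda,r'}(S)\le2^{-n^c}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the coordinates $1,2,3,4,\ctl,\acc$. Let $2$ and $3$ read $1$, let $\ctl$ read $1$ and $2$, let $4$ read $3$, and let $\acc$ read $4$. We have the following orbits:
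\[
\begin{array}{ll}
J=\{4\}: & \{3\}\to\{4\}\to\{\acc\}\to\varnothing,\\
J=\{4\}: & \{1,3\}\text{ or }\{1\}\to\{\ctl,2,3\}\to\{\ctl\}\to\varnothing,\\
J=\{2,4\}: & \{1\}\to\{\ctl,3\}\to\{4\}\to\{\acc\}\to\varnothing.
\end{array}
\]
Theorem~\ref{thm:simulation}, applied with $J=\{4\}$ to $\{3\}$ and $\{1,3\}$, gives (a).

For (b), build the graph for fitness $r$ and $J=\{2,4\}$, but give $X_2$ the threshold $0.9$. It still has rank $0$, so the machine accepts $\{1\}$. Now run the same graph with fitness
\[
r'=r+\frac{b\lambda(r-1)^2\Lambda}{5(1+b)} .
\]
The loop ratios $\omega$ are unchanged, so the thresholds move. By \eqref{eq:omega}, the threshold $\theta$ of a latch solves $(r-1)\omega=(ad+b)/(a+b)$ with $a=\lambda/(1+(r-1)\Lambda\theta)$. Expanding at $a=\lambda$ gives
\[
\log\bigl((r-1)\omega\bigr)=\log(\lambda d+b)+\frac{b(1-d)}{\lambda d+b}\,\lambda(r-1)\Lambda\theta+O(\Lambda^2).
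\]
Replacing $r$ by $r'$ therefore raises the threshold of each low latch by $1/5+O(\Lambda)$. It lowers that of each high latch by $\frac{1+\lambda}{5(1+b)}+O(\Lambda)$, which is less than $2/5$ for small $\Lambda$. So $X_2$ now has rank $1$, and all other latches keep their ranks.

For small $\Lambda$, \eqref{eq:mu} holds for $r'$ too, and we choose the later constants small enough for both fitness values. The proof of Theorem~\ref{thm:simulation} uses the thresholds only through the ranks. Hence at fitness $r'$ the same graph simulates the machine with $J=\{4\}$, which rejects $\{1\}$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
Bd and dB updating each give a monotone, tractable process on undirected graphs. We have shown that their mixture can be neither, even with constant fitness and no edge weights. Several questions remain.
\begin{enumerate}
\item What happens when $r\ge1/(2\sqrt{\lambda(1-\lambda)})$ and $\lambda\notin\{0,1/2,1\}$? Our wires need the current to overcome selection. If the problem becomes easy for large $r$, there is a computational phase transition in the fitness, and it would be interesting to locate it.
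\item Is the fixation probability monotone at $\lambda=1/2$? The global feedback is present there, but our wires do not exist.
\item The degrees in our graphs are polynomially large. Does hardness persist on graphs of bounded degree, or on trees?
\end{enumerate}

\appendix
\section{Proofs for Preliminaries}\label{app:tools}
\subsection{Realization and Drift}
\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Put
\[
N_i=\lceil B_1e_i/d_i\rceil,\qquad k_{ij}=\lceil B_2e_{ij}/(N_iN_j)\rceil .
\]
Here $B_1,B_2=L^{O(1)}$ are chosen, in this order, so that every positive number being rounded is at least $K$. Choose a prime $p=L^{O(1)}$ with $p\ge\max k_{ij}$ and $p^2\ge K^3\sum_jN_j$. Let $V_i=\{1,\dots,N_i\}\times\mathbb F_p^2$. Join a vertex of $V_i$ with second coordinate $u$ to a vertex of $V_j$ with second coordinate $u'$ if $u-u'=(t,st)$ for some $t\ne0$ and some $s\in\{0,\dots,k_{ij}-1\}$.

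This relation is symmetric and has no loops. A class with a loop induces a connected graph, since two lines generate $\mathbb F_p^2$, and so the whole graph is connected. A vertex of $V_i$ has
\[
(p-1)N_jk_{ij}=(1\pm O(1/L))\,(p-1)\frac{B_2}{B_1}\,d_i\,\frac{e_{ij}}{e_i}
\]
neighbors in $V_j$. This gives the first two properties, and $|V_i|^2/n\ge K^3$ follows from the choice of $p$.

A nontrivial character of $\mathbb F_p^2$ is trivial on exactly one line through the origin. So the Cayley graph generated by $k_{ij}$ such lines has degree $k_{ij}(p-1)$ and nontrivial eigenvalues $p-k_{ij}$ or $-k_{ij}$. Its averaging operator therefore has norm at most $2/k_{ij}\le2/K$ on functions of mean zero. The function $v\mapsto y_{v,j}$ is obtained from the indicator of $S\cap V_j$ by averaging over the first coordinate and then applying this operator. The indicator has variance $x_j(1-x_j)$, which gives the last property.
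\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Let $\xi_v$ be the indicator of $v\in S$, and let $y_v=\sum_j\rho_{ij}y_{v,j}$ for $v\in V_i$. Averaging over $v\in V_i$, we have exactly
\[
\Delta_i=a\sum_j\beta_{ij}\avg_v\bigl(ry_{v,j}(1-\xi_v)-(1-y_{v,j})\xi_v\bigr)+b\bigl(\avg_vh(y_v)-x_i\bigr).
\]
This is nondecreasing in each $y_{v,j}$, which proves the last claim. By biregularity, $\avg_vy_{v,j}=x_j$. So the first average equals $rx_j-x_i-(r-1)\avg_v(\xi_vy_{v,j})$. Together with $h(y)\le ry$, this proves the first inequality.

By Theorem~\ref{thm:realize} and the Cauchy--Schwarz inequality,
\[
\bigl|\avg_v(\xi_vy_{v,j})-x_ix_j\bigr|\le\frac1K\bigl(x_i(1-x_i)+x_j(1-x_j)\bigr).
\]
Since $h''$ is bounded, $|\avg_vh(y_v)-h(\bar y_i)|=O(\Var_vy_v)$. Also $\Var_vy_v\le\sum_j\rho_{ij}\Var_vy_{v,j}$. As $\beta_{ij}=O(\rho_{ij})$, the estimate for $\Delta_i-F_i$ follows.
\end{proof}

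\subsection{Barriers}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal H_s$ be the event $\mathcal H$ with $t$ replaced by $s$, and let $E_i(s)=\E[x_i(s)\mathbf 1_{\mathcal H_s}]$. The event $\mathcal H_{s+1/n}$ is contained in $\mathcal H_s$ and is determined by the process up to time $s$. So for $i\in U$,
\[
E_i(s+1/n)\le\Bigl(1+\frac{Q_{ii}}n\Bigr)E_i(s)+\frac1n\sum_{j\in U\setminus\{i\}}Q_{ij}E_j(s)+\frac1n\sum_{j\notin U}Q_{ij}\psi_j(s).
\]
All coefficients are nonnegative, so $E_i(s)\le\psi_i(s)$ by induction. A nonempty class has density at least $1/n$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
One step changes $x_i$ by at most $1/|V_i|$, and $|V_i|^2/n\ge P^{30}$. Apply Azuma's inequality to intervals of at most $n$ steps, use Theorem~\ref{thm:drift}, and take a union bound. Except with probability $e^{-\Omega(P)}$, we obtain
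\begin{equation}\label{eq:conc}
\Bigl|x_i(s')-x_i(s)-\int_s^{s'}F_i(x(t),a(t))\,dt\Bigr|\le P^{-9}
\end{equation}
for all $i$ and all $s\le s'\le\min\{s+1,2^L\}$.

Assume \eqref{eq:conc}. Suppose that $t$ is the first time at which $x_i\le\psi_i-P^{-4}$ for some $i\in U$. Over any interval of length at most $P^{-5}$, the difference $x_i-\psi_i$ changes by $O(P^{-5})$. So $t-P^{-5}>t_0$, and on $[t-P^{-5},t)$ we have
\[
-P^{-4}<x_i-\psi_i\le-P^{-4}/2 .
\]
In particular $\psi_i>0$ there, and $x_j\ge\psi_j-P^{-4}$ for all $j$. Since $F_i$ is Lipschitz and nondecreasing in the other coordinates,
\[
F_i(x,a)\ge F_i(\psi,a)-O(P^{-4})\ge\psi_i'+P^{-3}/2
\]
almost everywhere on this interval. By \eqref{eq:conc}, $x_i-\psi_i$ increases over it by at least $P^{-8}/2-P^{-9}>0$. This contradicts the choice of $t$.
\end{proof}

\end{document}
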